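\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZB}{Z_{\mathrm{B}}}

\title{Real Stable Networks:\\ Failure of the Covering Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering inequality bounds the partition function of an $M$-fold cover of a graphical model by the $M$-th power of the partition function of the model. It implies that the Bethe approximation is a lower bound. It holds for log-supermodular models \cite{Ruozzi} and is conjectured for permanents \cite{VontobelPerm}. The Bethe lower bound is known for all bipartite models with real stable local polynomials \cite{SV}, and we show that the covering inequality is false in this class. For every $M\geqslant 2$ it fails by a factor exponential in the size of the model, even on average over the covers. We then find its exact range of validity for double covers in two families. For the six-vertex model it holds if and only if $a^2,b^2,c^2$ satisfy the triangle inequalities. For binary matroids it holds if and only if there is no $M(K_4)$ minor.
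\end{abstract}

\section*{Introduction}

We compare the partition function $Z(G)$ of a graphical model with those of its covers. The disjoint union of $M$ copies of $G$ is an $M$-fold cover, and the \emph{covering inequality} says that no other cover does better:
\begin{equation}\label{cov}
Z(H)\leqslant Z(G)^M\qquad\text{for every $M$-fold cover $H$ of $G$.}
\end{equation}
Write $Z_M(G)^M$ for the average of $Z(H)$ over these covers. Vontobel \cite{VontobelCov} identified $\limsup_M Z_M(G)$ with the Bethe partition function $\ZB(G)$. There are thus three statements, each implying the next:
\[
\text{\eqref{cov} for all $M$},\qquad\quad Z_M(G)\leqslant Z(G)\text{ for all $M$},\qquad\quad \ZB(G)\leqslant Z(G).
\]
The third holds for bipartite models whose local polynomials are real stable. We ask whether the first two hold for these models, and we answer both questions negatively, for every $M\geqslant2$.

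\subsubsection*{Covers and the Bethe Lower Bound}

Ruozzi \cite{Ruozzi} proved \eqref{cov} for log-supermodular models, and obtained the Bethe lower bound as a consequence. For the permanent of a non-negative matrix, the three statements were reached in the opposite order. Gurvits \cite{Gurvits} deduced the third from an inequality of Schrijver \cite{Schrijver}. Huang, Kashyap and Vontobel \cite{HKV} proved the second. The first is a conjecture of Vontobel \cite{VontobelPerm}, known for $M=2$ by an argument of Csikv\'ari \cite{Csikvari}. Csikv\'ari and Imolay \cite{CI} proved the case $M=2$ for Eulerian orientations and conjectured the general case. A coefficientwise version for independent sets is studied by Watanabe \cite{Watanabe}.

\subsubsection*{Stability}

Permanents and Eulerian orientations are both described by real stable local polynomials. Straszak and Vishnoi \cite{SV} showed that this property is enough for the Bethe lower bound; see also the related inequality of Anari and Oveis Gharan \cite{AOG}. Their proof makes no use of covers. An extension of \eqref{cov} to stable models would explain their theorem as Ruozzi's inequality explains the log-supermodular case, and would contain both conjectures above. To our knowledge this extension had been neither proved nor refuted, even for $M=2$.

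One family of models, with vertices of degree four, refutes it for all $M$ (Theorem \ref{main}). The same family shows that for the six-vertex model the Bethe bound and the inequality for double covers have different thresholds (Theorem \ref{six}). A variant with weights $0$ and $1$ leads to an excluded-minor criterion (Theorem \ref{matroids}). We do not settle the conjectures of Vontobel and of Csikv\'ari and Imolay. Our results show that stability alone cannot prove them.

The four published results on which we rely are stated in the appendix.

\section{Networks and Covers}

Graphs are finite and may have loops and parallel edges. An edge is a pair of half-edges, and $X_v$ denotes the set of half-edges at the vertex $v$. We write $[M]=\{1,\dots,M\}$.

\begin{definition}[Networks]
A \emph{network} $G$ is a graph with a \emph{local function} $f_v\colon 2^{X_v}\to\mathbb{R}_{\geqslant0}$ at each vertex. An \emph{orientation} is a set $O$ of half-edges containing exactly one half of each edge; its elements are called \emph{heads}. The \emph{partition function} is
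\[
Z(G)=\sum_O\prod_v f_v(O\cap X_v).
\]
\end{definition}

\begin{definition}[Stability]
A real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A network is stable if each of its \emph{local polynomials} $\sum_{S\subseteq X_v}f_v(S)\prod_{\eta\in S}z_\eta$ is stable.
\end{definition}

\begin{definition}[Covers]
Order the two halves of each edge $e=(\eta,\eta')$ and choose a permutation $\alpha_e$ of $[M]$. The associated \emph{$M$-cover} has a vertex $(v,i)$ with local function $f_v$ for each vertex $v$ and each \emph{sheet} $i\in[M]$. Its edges join $(\eta,i)$ to $(\eta',\alpha_e(i))$. We define $Z_M(G)\geqslant 0$ by
\[
Z_M(G)^M=\mathbb{E}\,Z(H),
\]
where the $\alpha_e$ are independent and uniformly distributed.
\end{definition}

\begin{definition}[Bethe partition function]\label{bethe}
Consider families of probability distributions $\beta_v$ on $2^{X_v}$ such that, for every edge $e$, the marginal probabilities of its two halves are $p_e$ and $1-p_e$ for some $p_e$. Then $\log \ZB(G)$ is the supremum, over these families, of
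\[
\sum_v\sum_{S\subseteq X_v}\beta_v(S)\log\frac{f_v(S)}{\beta_v(S)}+\sum_e\bigl(p_e\log p_e+(1-p_e)\log(1-p_e)\bigr).
\]
\end{definition}

\begin{remark}
Networks are a notation for the bipartite normal factor graphs of \cite{SV}. Given a network, put a new vertex with the stable local polynomial $z_1+z_2$ in the middle of each edge. This gives a bipartite graph with a binary variable on each edge, and with the same $Z$, $Z_M$ and $\ZB$. Subdividing further makes the graph simple without changing these quantities. Conversely, a bipartite normal factor graph becomes a network when $f_v(S)$ is replaced by $f_v(X_v\setminus S)$ on one side of the bipartition. This replacement preserves stability.
\end{remark}

\section{Alternating Cycles}

We begin with a sufficient condition for the inequality when $M=2$. The condition is a form of McQuillan's windability \cite{McQuillan}, and the proof is the cycle argument of \cite{Csikvari,CI}. The new content of the later sections is that, in two families, the condition is also necessary.

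\begin{definition}[Windable functions]
A set $S\subseteq D$ \emph{splits} a perfect matching $\mu$ of $D$ if it contains exactly one element of each pair of $\mu$. A function $f\colon2^X\to\mathbb{R}_{\geqslant0}$ is \emph{windable} if, for all disjoint $I,D\subseteq X$, there are weights $w_\mu\geqslant0$ indexed by the perfect matchings of $D$ such that
\begin{equation}\label{wind}
f(I\cup S)\,f(I\cup(D\setminus S))=\sum_{\mu\text{ split by }S}w_\mu\qquad\text{for all }S\subseteq D.
\end{equation}
\end{definition}

\begin{proposition}\label{double}
If all local functions of $G$ are windable, then $Z(H)\leqslant Z(G)^2$ for every $2$-cover $H$.
\end{proposition}

\begin{proof}
Name the sheets $+1$ and $-1$, so that each $\alpha_e$ is multiplication by a sign $s_e$. Given an orientation of $H$, let $I$ be the set of half-edges of $G$ both of whose lifts are heads. Let $D$ be the set of those with exactly one such lift, and for $\eta\in D$ let $x(\eta)$ be the sheet of that lift.

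A triple $(I,D,x)$ describes an orientation if and only if each edge $e=(\eta,\eta')$ satisfies one of two conditions:
\begin{itemize}
\item one half lies in $I$ and the other lies outside $I\cup D$;
\item both halves lie in $D$, and $x(\eta')=-s_e\,x(\eta)$.
\end{itemize}
The conditions on $(I,D)$ do not involve the signs $s_e$. Fix such a pair. The two lifts of a vertex $v$ contribute the left side of \eqref{wind} for the sets $I\cap X_v$ and $D\cap X_v$, with $S=\{\eta\in D\cap X_v: x(\eta)=1\}$. Expand this contribution by \eqref{wind}, and fix a matching $\mu_v$ at every vertex.

The set $D$ now carries two perfect matchings, one made of edges of $G$ and one equal to $\bigcup_v\mu_v$. Their union is a family of disjoint alternating cycles. Along a cycle $C$, the value of $x$ is multiplied by $-s_e$ across an edge $e$ and by $-1$ across a pair of some $\mu_v$. The number of possibilities for $x$ on $C$ is therefore $1+\prod_{e\in C}s_e$, and
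\[
Z(H)=\sum_{(I,D)}\ \sum_{(\mu_v)}\ \prod_v w_{\mu_v}\prod_C\Bigl(1+\prod_{e\in C}s_e\Bigr).
\]
Each term is largest when all $s_e$ equal $1$, and in that case $Z(H)=Z(G)^2$.
\end{proof}

\section{The Looped Cycle}

\begin{definition}[Six-vertex networks]
Let $a,b,c\geqslant0$, not all zero. An \emph{$(a,b,c)$-network} is a $4$-regular graph in which the half-edges at each vertex are labelled $1,2,3,4$, and each local polynomial is
\[
q_{a,b,c}=a(z_1z_2+z_3z_4)+b(z_1z_3+z_2z_4)+c(z_1z_4+z_2z_3).
\]
\end{definition}

We say that three numbers are \emph{triangular} if each is at most the sum of the other two.

\begin{lemma}\label{stable}
The polynomial $q_{a,b,c}$ is stable if and only if $a,b,c$ are triangular.
\end{lemma}

\begin{proof}
Its Hessian has the eigenvectors $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. The eigenvalues are $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. The first is positive, so Theorem C gives the result.
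\end{proof}

\begin{definition}[Looped cycles]
The $(a,b,c)$-network $L_n$ has vertices $v_i$, $i\in\mathbb{Z}/n\mathbb{Z}$. A \emph{cycle edge} joins the half-edge $2$ of $v_i$ to the half-edge $1$ of $v_{i+1}$. A \emph{loop} joins the half-edges $3$ and $4$ of $v_i$.
\end{definition}

The covers of $L_n$ are described by transfer matrices. At a vertex of a cover, put $s=1$ if the half-edge $1$ is a head, and $s=0$ otherwise. Put $s'=1$ if the half-edge $2$ is not a head, and $s'=0$ otherwise. Thus $s'$ at one vertex equals $s$ at the next vertex along the lifted cycle edge. The local configurations that can have non-zero weight are the following.
\[
\begin{array}{c|cccccc}
(s,s')&(1,1)&(1,1)&(0,0)&(0,0)&(1,0)&(0,1)\\\hline
\text{heads}&\{1,3\}&\{1,4\}&\{2,3\}&\{2,4\}&\{1,2\}&\{3,4\}\\
\text{weight}&b&c&c&b&a&a
\end{array}
\]

Choose a column of this table in each of the $M$ sheets above a vertex. Let $S$ and $S'$ be the sets of sheets where $s=1$ and $s'=1$. Let $P$ and $Q$ be the sets of sheets where $3$ and $4$ are heads. If the loop carries the permutation $\tau$, each of its lifts has exactly one head if and only if
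\begin{equation}\label{loop}
\tau(P)=[M]\setminus Q.
\end{equation}
We define $T_\tau(S,S')$ as the sum, over the choices with given $S,S'$ that satisfy \eqref{loop}, of the product of their $M$ weights. The table gives $|P|+|Q|=M+|S'|-|S|$. Hence $T_\tau(S,S')=0$ unless $|S|=|S'|$, and $T_\tau$ is block diagonal with one block for each cardinality $j=0,\dots,M$.

For a permutation $\rho$, let $R_\rho$ be the permutation matrix of the map $S'\mapsto\rho(S')$. If the loops carry $\tau_1,\dots,\tau_n$ and the cycle edges carry $\rho_1,\dots,\rho_n$, then
\begin{equation}\label{transfer}
Z(H)=\tr\bigl(T_{\tau_1}R_{\rho_1}\cdots T_{\tau_n}R_{\rho_n}\bigr).
\end{equation}

\begin{proposition}\label{explicit}
We have $Z(L_n)=2(b+c)^n$. Let $H_n$ be the $2$-cover in which every loop carries the transposition and every cycle edge carries the identity. Then
\[
Z(H_n)=2(b^2+c^2)^n+(2bc+a^2)^n+(2bc-a^2)^n.
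\]
\end{proposition}

\begin{proof}
For $M=1$ the transfer matrix is $b+c$ times the $2\times2$ identity matrix. For $M=2$ and the transposition, \eqref{loop} allows four pairs $(P,Q)$:
\[
(\{1,2\},\emptyset),\qquad(\emptyset,\{1,2\}),\qquad(\{1\},\{1\}),\qquad(\{2\},\{2\}).
\]
The first two force $S=S'$. Together they contribute $b^2+c^2$ if $|S|$ is $0$ or $2$, and $2bc$ if $|S|=1$. Each of the last two moves $S$ from one singleton to the other, with weight $a^2$. The blocks of $T_\tau$ are therefore
\begin{equation}\label{blocks}
(b^2+c^2),\qquad\begin{pmatrix}2bc&a^2\\a^2&2bc\end{pmatrix},\qquad(b^2+c^2),
\end{equation}
and the formula follows from \eqref{transfer}.
\end{proof}

\begin{remark}
In $L_n$ the weight $a$ never occurs, because the loop has exactly one head. In $H_n$ one sheet can hold both heads of the lifted loops and the other sheet none. This requires the two sheets to run around the cycle in opposite directions. That condition is conserved along the cycle, so it costs only a constant factor, while the weight $a^2$ is available at every vertex.
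\end{remark}

We now average over all covers. Let $\overline T$ be the mean of $T_\tau$ over all permutations $\tau$. It is invariant under relabelling of the sheets, so the rows of its block of cardinality $j$ have a common sum $\lambda_{M,j}$.

\begin{proposition}\label{average}
For all weights, $Z_M(L_n)^M=\sum_{j=0}^M\lambda_{M,j}^{\,n}$. If $(a,b,c)=(1,\frac12,\frac12)$, then
\begin{equation}\label{lambda}
\lambda_{M,j}=\frac{M+1}{2^M}\sum_{t\geqslant0}\binom jt\binom{M-j}t\,\omega_t,\qquad\text{where }\ \omega_t=\int_0^1(1-y^2)^t\,dy.
\end{equation}
\end{proposition}

\begin{proof}
On the block of cardinality $j$, the mean of $R_\rho$ is the matrix $E_j$ all of whose entries equal $1/\binom Mj$. This is an idempotent of trace $1$, and $\overline TE_j=\lambda_{M,j}E_j$ on that block. The first assertion follows from \eqref{transfer} and the independence of the permutations.

For the second, fix $S$ with $|S|=j$. A choice of columns with $|S'|=j$ uses the column $(1,0)$ in $t$ sheets of $S$, and the column $(0,1)$ in $t$ sheets outside $S$, for some $t$. In each of the other $M-2t$ sheets exactly one of $3,4$ is a head, and the weight is $\frac12$. If $3$ is the head in $l$ of these sheets, then $|P|=t+l$ and $|Q|=M-t-l$. Condition \eqref{loop} then has probability $1/\binom M{t+l}$. Hence
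\[
\lambda_{M,j}=\sum_t\binom jt\binom{M-j}t\,2^{2t-M}\sum_l\frac{\binom{M-2t}l}{\binom M{t+l}}.
\]
We have $1/\binom Mr=(M+1)\int_0^1u^r(1-u)^{M-r}\,du$. By the binomial theorem, the inner sum is therefore $(M+1)\int_0^1u^t(1-u)^t\,du$. The substitution $y=2u-1$ shows that $\int_0^1(4u(1-u))^t\,du=\omega_t$, which gives \eqref{lambda}.
\end{proof}

\begin{lemma}\label{growth}
If $(a,b,c)=(1,\frac12,\frac12)$ and $M\geqslant2$, then $\lambda_{M,\lfloor M/2\rfloor}\geqslant\sqrt{\pi/3}$.
\end{lemma}

\begin{proof}
Put $j=\lfloor M/2\rfloor$. Since $\omega_0=1$, $\omega_1=\frac23$ and $\omega_2=\frac8{15}$, formula \eqref{lambda} gives $\frac54$, $\frac76$ and $\frac{21}{16}$ for $M=2,3,4$. These numbers exceed $\sqrt{\pi/3}=1.02\ldots$, so we may assume $M\geqslant5$.

The Beta integral and the log-convexity of the Gamma function give
\[
\omega_t=\frac{\sqrt\pi}2\,\frac{\Gamma(t+1)}{\Gamma(t+\frac32)}\geqslant\frac12\sqrt{\frac\pi{t+1}}.
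\]
By Vandermonde's identity, the numbers $\binom jt\binom{M-j}t/\binom Mj$ form a probability distribution in $t$, with mean $j(M-j)/M\leqslant M/4$. The function $(t+1)^{-1/2}$ is convex and decreasing, so Jensen's inequality yields
\[
\lambda_{M,j}\geqslant(M+1)\,2^{-M}\binom Mj\sqrt{\frac\pi{M+4}}.
\]

Put $m=\lceil M/2\rceil$. For both parities of $M$ we have $2^{-M}\binom Mj=4^{-m}\binom{2m}m$. This is at least $1/(2\sqrt m)$, by induction on $m$ using $(2m+1)^2\geqslant4m(m+1)$. Since $4m\leqslant2(M+1)$, we obtain
\[
\lambda_{M,j}\geqslant\sqrt{\frac{\pi(M+1)}{2(M+4)}}\geqslant\sqrt{\frac\pi3}.\qedhere
\]
\end{proof}

\begin{theorem}[Failure for every number of sheets]\label{main}
With the weights $(1,\frac12,\frac12)$, the networks $L_n$ are stable and satisfy
\[
\ZB(L_n)=1,\qquad Z(L_n)=2,\qquad Z_M(L_n)^M\geqslant(\pi/3)^{n/2}\quad\text{for all }M\geqslant2.
\]
In particular $Z_M(L_n)>Z(L_n)$ whenever $M\geqslant2$ and $n\geqslant31M$. For each fixed $M\geqslant2$, there are $M$-covers $H$ of $L_n$ for which $Z(H)/Z(L_n)^M$ grows exponentially with $n$.
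\end{theorem}

\begin{proof}
Stability is Lemma \ref{stable}, and the value of $Z(L_n)$ is given by Proposition \ref{explicit}. The lower bound on $Z_M$ follows from Proposition \ref{average} and Lemma \ref{growth}. The last two assertions hold because $(\pi/3)^{31/2}>2$ and because some cover is at least as large as the average.

Finally, $\omega_t\leqslant1$ gives $\lambda_{M,j}\leqslant M+1$. Thus $1\leqslant Z_M(L_n)^M\leqslant(M+1)^{n+1}$, and $Z_M(L_n)$ tends to $1$ as $M\to\infty$. By Theorem A, $\ZB(L_n)=1$.
\end{proof}

\begin{remark}
There is no conflict with the Bethe lower bound. The sequence $Z_M(L_n)$ starts at $Z_1=2$, rises above $(5/4)^{n/2}$ at $M=2$, and returns below $2$ only when $M$ is at least of order $n$.
\end{remark}

\section{The Six-Vertex Model}

The looped cycle is extremal among six-vertex networks: if the Bethe bound or the inequality for double covers fails for some $(a,b,c)$-network, then it fails for a suitably labelled looped cycle.

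\begin{theorem}[The two thresholds]\label{six}
Fix $a,b,c\geqslant0$, not all zero.
\begin{enumerate}
\item The bound $\ZB(G)\leqslant Z(G)$ holds for all $(a,b,c)$-networks if and only if $a,b,c$ are triangular.
\item The following are equivalent:
\begin{enumerate}
\item[(i)] $Z(H)\leqslant Z(G)^2$ for all $(a,b,c)$-networks $G$ and all their $2$-covers $H$;
\item[(ii)] $Z_2(G)\leqslant Z(G)$ for all $(a,b,c)$-networks $G$;
\item[(iii)] $a^2,b^2,c^2$ are triangular.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Relabelling the half-edges permutes $a,b,c$ arbitrarily, so we may assume that $a$ is the largest.

If $a,b,c$ are triangular, the Bethe bound follows from Lemma \ref{stable} and Theorem B. Suppose instead that $a>b+c$. In Definition \ref{bethe} take $\beta_v=f_v/(2(a+b+c))$ at every vertex of $L_n$. All marginals equal $\frac12$, so this choice is allowed. As $L_n$ has $2n$ edges, it gives
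\[
\ZB(L_n)\geqslant\Bigl(\frac{a+b+c}2\Bigr)^n.
\]
For large $n$ this exceeds $Z(L_n)=2(b+c)^n$, which proves the first part.

Clearly (i) implies (ii). Suppose that (iii) fails, so that $a^2>b^2+c^2$. For $M=2$, the rows of the block of cardinality $1$ have sum $(b+c)^2$ when the loop carries the identity. By \eqref{blocks} they have sum $2bc+a^2$ when it carries the transposition. Therefore
\[
\lambda_{2,1}=\tfrac12\bigl((b+c)^2+2bc+a^2\bigr)>(b+c)^2.
\]
By Proposition \ref{average}, $Z_2(L_n)^2\geqslant\lambda_{2,1}^{\,n}$. For large $n$ this exceeds $Z(L_n)^2=4(b+c)^{2n}$, so (ii) fails.

Finally assume (iii). By Proposition \ref{double}, it is enough to check that the local function $f$ is windable. The left side of \eqref{wind} vanishes unless $|S|=|D|/2=2-|I|$. If $D=\emptyset$, give the empty matching the weight $f(I)^2$. If $D=\{\eta,\eta'\}$ and $|I|=1$, give the only matching the weight $f(I\cup\{\eta\})f(I\cup\{\eta'\})$. If $|D|=4$, use the non-negative weights
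\[
w_{12|34}=\frac{b^2+c^2-a^2}2,\qquad w_{13|24}=\frac{a^2+c^2-b^2}2,\qquad w_{14|23}=\frac{a^2+b^2-c^2}2.
\]
The sets $\{1,2\}$ and $\{3,4\}$ split exactly the last two matchings, whose weights add up to $a^2$. The other two-element sets give $b^2$ and $c^2$ in the same way.
\end{proof}

\begin{remark}
Condition (iii), and the decomposition into three matchings, also appear in the approximation algorithm of Cai, Liu and Lu \cite{CLL} for the six-vertex model. When $a$ is the largest weight, stability holds and the covering inequality for double covers fails exactly in the range
\[
\sqrt{b^2+c^2}<a\leqslant b+c.
\]
This range has non-empty interior, so the failure does not depend on $(1,\frac12,\frac12)$ lying on the boundary of the stable region.
\end{remark}

\section{Binary Matroids}

Weights are not needed to break the inequality. The \emph{basis function} of a matroid is the indicator function of its set of bases.

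\begin{definition}[Networks over a matroid]
A network is \emph{over} the matroid $\mathcal N$ if each local function is the basis function of a minor of $\mathcal N$, the half-edges being labelled by the elements of that minor.
\end{definition}

The partition function of such a network counts the common bases of two matroids on the set of half-edges. One is the direct sum of the vertex matroids. The other is the partition matroid whose classes are the edges.

\begin{proposition}\label{K4}
For every $n$ there is a stable network $G_n$ over $M(K_4)$, with a $2$-cover $H'_n$, such that
\[
Z(G_n)^2=4^{n+1}\qquad\text{and}\qquad Z(H'_n)=6^n+2^{n+1}+(-2)^n.
\]
In particular $Z(H'_4)=1344>1024=Z(G_4)^2$.
\end{proposition}

\begin{proof}
Label the edges of $K_4$ so that $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ are its three perfect matchings. Add to each vertex of the graph of $L_n$ a second loop, with half-edges $5$ and $6$. Give each vertex the basis function of $M(K_4)$. The resulting network $G_n$ is stable by Theorem C. Define $H'_n$ as $H_n$, with the identity on the new loops.

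In both networks we sum over the orientation of the new loop at each vertex. A set $A\subseteq\{1,2,3,4\}$ then receives as weight the number of $k\in\{5,6\}$ for which $A\cup\{k\}$ is a spanning tree. This is zero unless $|A|=2$. The edges $1,3,2,4$ form a four-cycle with diagonals $5$ and $6$. Two opposite sides form a spanning tree with either diagonal, and two adjacent sides form a spanning tree with exactly one diagonal. The resulting weights are $(a,b,c)=(2,1,1)$, and Proposition \ref{explicit} applies.
\end{proof}

\begin{remark}
The graph $K_4$ with its three perfect matchings is a classical obstruction in matroid intersection: its edge set cannot be partitioned into common bases of the graphic matroid and the partition matroid \cite{DM}.
\end{remark}

\begin{lemma}\label{seriesparallel}
The basis function of a binary matroid with no $M(K_4)$ minor is windable.
\end{lemma}

\begin{proof}
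We use induction on the size of the ground set $X$, the empty matroid being trivial. Replacing $f(S)$ by $f(X\setminus S)$ preserves windability, since it only replaces $I$ by $X\setminus(I\cup D)$ in \eqref{wind}. We may therefore pass to the dual matroid, which is again binary with no $M(K_4)$ minor. By Theorem D, we may thus assume that there is a loop or a parallel pair.

Suppose that $e$ is a loop. If $e\in I\cup D$, the left side of \eqref{wind} is identically zero. Otherwise it is unchanged by the deletion of $e$, and induction applies.

Suppose that $e,e'$ are parallel. There are three cases.
\begin{itemize}
\item If one of them lies outside $I\cup D$, delete it and apply induction.
\item If both lie in $I\cup D$ and at least one lies in $I$, then one of the two sets in \eqref{wind} contains both. The left side is identically zero.
\item If both lie in $D$, the left side vanishes unless $S$ contains exactly one of them. In that case it equals the corresponding product for the matroid with $e'$ deleted, taken with the sets $I\cup\{e\}$, $D\setminus\{e,e'\}$ and $S\setminus\{e,e'\}$. Take the weights provided by induction, and add the pair $\{e,e'\}$ to every matching.\qedhere
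\end{itemize}
\end{proof}

\begin{theorem}[Excluded minor]\label{matroids}
Let $\mathcal N$ be a binary matroid. The inequality $Z(H)\leqslant Z(G)^2$ holds for all networks $G$ over $\mathcal N$ and all their $2$-covers $H$ if and only if $\mathcal N$ has no $M(K_4)$ minor.
\end{theorem}

\begin{proof}
If $M(K_4)$ is a minor of $\mathcal N$, Proposition \ref{K4} gives a counterexample. Otherwise every minor of $\mathcal N$ is binary and has no $M(K_4)$ minor. Lemma \ref{seriesparallel} and Proposition \ref{double} then give the inequality.
\end{proof}

\section{Conclusion}

For stable networks the Bethe lower bound is a phenomenon of the limit $M\to\infty$: at every fixed $M\geqslant2$, even the average cover can beat the trivial one by an exponential factor. For double covers, the exact condition in the two families we considered is windability. Two questions are left open.

\paragraph{Windable networks with three or more sheets.}
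A cover of a windable network is windable, so Proposition \ref{double} extends to towers of double covers. We do not know whether \eqref{cov} holds for all covers of windable networks. The case $a=b=c=1$ is the conjecture of Csikv\'ari and Imolay for $4$-regular graphs. The local functions of the permanent are windable too, so Vontobel's conjecture is another special case.

\paragraph{The size of the gap.}
For $(a,b,c)=(2,1,1)$, Proposition \ref{explicit} gives $Z(H_n)/Z(L_n)^2\sim\frac14(3/2)^n$, and $H_n$ has a non-trivial permutation on exactly $n$ edges. We do not know whether $3/2$ per such edge is the largest possible growth rate for double covers of stable networks.

\appendix
\section{On the Results Used}

The first two statements are given in the notation of networks, through the translation of Section 1.

\paragraph{The Bethe partition function.}

\begin{TA}[Vontobel \cite{VontobelCov}]
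Every network $G$ satisfies $\ZB(G)=\limsup_{M\to\infty}Z_M(G)$.
\end{TA}

\begin{TB}[Straszak and Vishnoi \cite{SV}]
Every stable network $G$ satisfies $\ZB(G)\leqslant Z(G)$.
\end{TB}

\paragraph{Stable polynomials and matroids.}

\begin{TC}[Choe, Oxley, Sokal and Wagner \cite{COSW}]
A non-zero quadratic form with non-negative coefficients is stable if and only if its Hessian has exactly one positive eigenvalue, counted with multiplicity. The spanning-tree polynomial of a connected graph is stable.
\end{TC}

\begin{TD}[Brylawski \cite{Brylawski}]
A binary matroid with no $M(K_4)$ minor is a direct sum of loops, coloops and cycle matroids of series-parallel networks. In particular, if it is non-empty, it has a loop, a coloop, a parallel pair or a series pair.
\end{TD}

\end{document}
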